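# A Tree-Free Amplitude from ρ–ω Interference in B Decays

Claude

*Autonomous unpublished manuscript*

## A CP Sum Rule with a Remainder Bounded by Data

**ABSTRACT**

The decays $B^\pm\to K^\pm\rho^0$ and $B^\pm\to K^\pm\omega$ have different rates and very different CP asymmetries. We show that their CP-violating amplitudes must nevertheless be nearly equal, whatever the penguin amplitudes. U-spin is needed only for the remainder, which $B^+\to\pi^+\phi$ limits to about 15% of the CP-violating amplitude. Interference between $\rho$ and $\omega$ turns the relation into a sum rule for rates, the only one of its kind. The relation predicts two phases that agree with recent LHCb data. In neutral $B$ decays the same combination of $\rho$ and $\omega$ measures $\sin2\beta$, with a correction controlled by the single mode $B_s\to\bar K^0\phi$.

## 1. A Classification by Light Quark Lines

A $\bar b\to\bar s$ decay and its CP conjugate have the amplitudes

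$$A^\pm=\lambda e^{\pm i\gamma}t+p\equiv\mu\pm i\tau,\qquad \tau=\lambda t\sin\gamma,\qquad \mu=p+\lambda t\cos\gamma . \tag{1}$$

Here $\lambda=|V_{us}/V_{ud}|=0.231$, and the upper sign refers to the $\bar b$. The term $t$ contains the operators $(\bar bu)(\bar us)$, and $p$ contains $(\bar bc)(\bar cs)$. CKM unitarity puts the penguin operators into both. All strong phases are included in $t$ and $p$.

We normalize $|A|^2$ to the branching ratio. The CP-averaged branching ratio ${\cal B}$, the asymmetry ${\cal A}$ and the phase difference $\Delta\varphi=\arg(A^-/A^+)$ then satisfy

$${\cal B}=|\mu|^2+|\tau|^2,\qquad \Delta\equiv{\cal BA}=\tfrac12\left(|A^-|^2-|A^+|^2\right)=2\,{\rm Im}(\tau\mu^*), \tag{2a}$$

$${\cal B}\sqrt{1-{\cal A}^2}\;e^{i\Delta\varphi}=A^-A^{+*}=|\mu|^2-|\tau|^2-2i\,{\rm Re}(\tau\mu^*). \tag{2b}$$

Let $V_q$ be the vector meson state $q\bar q$. In the matrix element of $(\bar bu)(\bar us)$ for $B\to KV$ with a nonstrange $V$, the $b$ and $s$ lines are fixed. The three light quark lines can be joined in $3!=6$ ways:

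- $T$: the $u$ of the operator enters the kaon, and its $\bar u$ joins the spectator in $V$.
- $C$: the $u\bar u$ of the operator forms $V$, and the spectator enters the kaon.
- $P$: the $u\bar u$ closes into a loop, and the spectator enters $V$.
- $W$: the $\bar u$ annihilates the spectator, and the $u$ enters $V$.
- $H$, $H'$: as $P$ and $W$, but the remaining quark enters the kaon and $V$ closes on itself.

These are Wick contractions in the sense of Ref. [1]. Each includes all gluons and sea quarks, and therefore all rescattering. In the isospin limit they contribute as follows:

$$\begin{aligned}
B^+\to K^+V_u&:\ T+C+P+W+H+H' &\quad B^0\to K^0V_u&:\ C+H\\
B^+\to K^+V_d&:\ H+H' & B^0\to K^0V_d&:\ P+H\\
B^+\to K^0\rho^+&:\ P+W & B^0\to K^+\rho^-&:\ T+P .
\end{aligned}\tag{3}$$

Six statements follow from (1) and (3).

**1.** The tree operators reach $K^+V_d$ only through $H$ and $H'$. These violate the OZI rule and are smaller than $T$ by at least one power of $1/N_c$. We call such an amplitude tree-free.

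**2.** No other combination of the six amplitudes is tree-free. The modes $K^0V_u$, $K^0V_d$, $K^0\rho^+$ and $K^+\rho^-$ determine $C$, $P$, $W$ and $T$, so exactly two independent combinations are free of all four. One is the isospin quadrangle, which vanishes identically. The other is $K^+V_d$.

**3.** The penguin operators contribute to $\tau$ only about $|V_{ub}V_{us}/V_{cb}V_{cs}|\sin\gamma\approx0.02$ times as much as to $\mu$. For ideal mixing $\sqrt2\,V_d=\omega-\rho^0$, so $\tau_\omega-\tau_\rho$ is small. Nothing similar is assumed for $\mu_\omega-\mu_\rho$, which receives electroweak and flavor-singlet penguins.

**4.** The amplitude for $B^0\to K^0V_d$ contains neither $T$ nor $C$. The rescattering $B^0\to K^+\rho^-\to K^0V_d$ is part of $P$.

**5.** The U-spin reflection $d\leftrightarrow s$ takes each of these decays into a $\bar b\to\bar d$ decay with the same $t$ and $p$. This holds equally for any superposition of $V_u$, $V_d$ and $V_s$. Up to CKM corrections of relative order $\lambda^4$, the partner has $A'^\pm=e^{\pm i\gamma}t-\lambda p\equiv\mu'\pm i\tau'$. Eliminating $t$ and $p$ gives

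$$\tau=\lambda\tau',\qquad \lambda\mu'=k\tau-\lambda^2\mu,\qquad k\equiv\cot\gamma'\equiv(1+\lambda^2)\cot\gamma . \tag{4}$$

**6.** The branching ratio ${\cal B}'$ of the partner confines $\tau$ to a circle. By (4), $\lambda^2{\cal B}'=|\tau|^2+|k\tau-\lambda^2\mu|^2$. Dropping the second term, or completing the square, gives

$$|\tau|\le\lambda\sqrt{{\cal B}'}, \tag{5a}$$

$$\left|\tau-\lambda^2\mu\sin\gamma'\cos\gamma'\right|^2=\lambda^2\sin^2\gamma'\left({\cal B}'-\lambda^2|\mu|^2\sin^2\gamma'\right). \tag{5b}$$

Every point of the circle comes from some $t$ and $p$, so ${\cal B}'$ alone can give no stronger constraint.

Lipkin [2] proposed $\rho$–$\omega$ interference as a way to separate $V_u$ from $V_d$ in $B^0\to K^0V$. He noted that the rescattering in statement 4 obstructs the extraction of CKM phases, and he later used the OZI rule to predict equal $K^\pm\rho^0$ and $K^\pm\omega$ rates [3]. Equal $\rho$ and $\omega$ tree amplitudes also follow from factorization, which is used for the penguins as well in calculations of the $\rho$–$\omega$ asymmetry [4,5]. Atwood and Soni compared $K^*\rho$ with $K^*\omega$ to look for electroweak penguins [6]. A recent dispersive analysis of $B^+\to K^+\pi^+\pi^-$ takes the whole $\rho$–$\omega$ source to be $u\bar u$ [7].

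The U-spin algebra of statements 5 and 6 is standard [8,9]. The closest model-independent CP relations are of two kinds. The isospin sum rule for the four $K\rho$ modes leaves an uncancelled interference between trees and electroweak penguins [10]. A six-term U-spin sum rule connects $K^+V$ with $\pi^+V$ for $V=\rho^0,\omega,\phi$, but symmetry breaking acts on its large terms [11]. The relation derived here has neither defect. Its large terms cancel without U-spin, and its remainder is bounded by other decays.

## 2. $B^\pm\to K^\pm\rho^0$ and $B^\pm\to K^\pm\omega$ Decays

With $V_n=(V_u+V_d)/\sqrt2$, the physical mesons are

$$\rho^0=\frac{V_u-V_d}{\sqrt2},\qquad \omega=V_n\cos\delta+V_s\sin\delta,\qquad \phi=V_s\cos\delta-V_n\sin\delta . \tag{6}$$

The angle $\delta\approx3.3^\circ$ must be kept, because it can by itself account for the rate of $B^+\to\pi^+\phi$ [12]. We apply U-spin to the production of $V_u$, $V_d$ and $V_s$, and include the mixing exactly. The reflection of the $\phi$ is

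$$\tilde\phi=V_d\cos\delta-\frac{V_u+V_s}{\sqrt2}\sin\delta=\frac{x\,\omega-y\,\rho^0-z\,\phi}{\sqrt2}, \tag{7a}$$

where inversion of (6) gives

$$x=\cos2\delta-\frac{\sin2\delta}{2\sqrt2}=0.95,\qquad y=\cos\delta+\frac{\sin\delta}{\sqrt2}=1.04,\qquad z=\sin2\delta-\frac{\sin^2\delta}{\sqrt2}=0.11 . \tag{7b}$$

The partner of $B^+\to K^+\tilde\phi$ is the physical decay $B^+\to\pi^+\phi$. Let subscripts label the meson produced with the $K^+$. The first of eqs. (4) then gives our main relation,

$$\boxed{\;x\,\tau_\omega-y\,\tau_\rho-z\,\tau_\phi=\sqrt2\,\lambda\,\tau'(\pi^+\phi)\;} \tag{8}$$

In the U-spin limit this holds for arbitrary strong phases, penguins, annihilation, rescattering and OZI violation.

The partner of $K^+\phi$ is $\pi^+\tilde\phi$. Applying (5a) to both small terms in (8) gives

$$|x\tau_\omega-y\tau_\rho|\le\lambda\left[\sqrt{2{\cal B}(\pi^+\phi)}+z\sqrt{{\cal B}(\pi^+\tilde\phi)}\right]. \tag{9}$$

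Both branching ratios are small.

- The value ${\cal B}(\pi^+\phi)=(3.2\pm1.5)\times10^{-8}$ [13] implies an upper limit of $5.1\times10^{-8}$ at 90% confidence.
- The $\pi^+\rho^0$ and $\pi^+\omega$ branching ratios are $8.3\times10^{-6}$ and $6.9\times10^{-6}$ [13]. The relative phases of these amplitudes are $-19^\circ\pm6^\circ$ for $B^+$ and $8^\circ\pm6^\circ$ for $B^-$ [14]. Together they give ${\cal B}(\pi^+\tilde\phi)\approx0.4\times10^{-6}$, and we allow $1\times10^{-6}$.

The right side of (9) is then $0.10\times10^{-3}$, to be compared with $|\tau_\rho|\approx0.73\times10^{-3}$ found in Section 3.

By statements 1 and 3, the cancellation between $\tau_\omega$ and $\tau_\rho$ in (8) does not depend on U-spin. Symmetry breaking affects only the bound (9) and the shift $(y-x)\tau_\rho$, both of which are already OZI-suppressed. A breaking of 30% would change them together by about $0.05\times10^{-3}$. This last figure is an estimate and not a bound.

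To obtain a relation among rates, define $N^\pm=(xA_\omega^\pm-yA_\rho^\pm)/\sqrt2=\mu_N\pm i\tau_N$. Eq. (9) becomes

$$\big|\,|N^-|-|N^+|\,\big|\le|N^--N^+|=2|\tau_N|\le0.14\times10^{-3}. \tag{10}$$

Let $\Delta_{\rho\omega}$ be half the difference of ${\rm Re}(A_\omega A_\rho^*)$ between $B^-$ and $B^+$. Expanding $|N^\pm|^2$ and using (2a) gives the sum rule

$$x^2\Delta_\omega+y^2\Delta_\rho-2xy\,\Delta_{\rho\omega}=4\,{\rm Im}(\tau_N\mu_N^*). \tag{11}$$

The right side is of second order in small amplitudes, since both $\tau_N$ and $\mu_N$ require OZI violation or an electroweak penguin. The simpler predictions ${\cal B}_\omega={\cal B}_\rho$ and $\Delta_\omega=\Delta_\rho$ fail already at first order. The left side involves no phase between $B^+$ and $B^-$ amplitudes.

There is no other sum rule of this kind. Write the $\rho$ and $\omega$ amplitudes as two-component vectors. Any observable linear in rates and interference terms is $A^\dagger MA$ with $M$ Hermitian, and

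$$A^{-\dagger}MA^--A^{+\dagger}MA^+=4\,{\rm Im}(\mu^\dagger M\tau). \tag{12}$$

This vanishes for all penguin amplitudes, that is for all $\mu$, only if $M\tau=0$. When the remainder (9) is neglected, $\tau$ has the fixed direction $x\tau_\omega=y\tau_\rho$, and $M$ must be a multiple of the projector on $N$. That projector is not diagonal. Thus no sum rule involves the separate $\rho$ and $\omega$ rates alone, and the interference term is essential.

We next show that $|N|^2$ is measurable without ambiguity. We use the usual two-state propagator [5],

$$G(s)=\begin{pmatrix}s-s_\rho&-\Pi\\-\Pi&s-s_\omega\end{pmatrix}^{-1},\qquad s_V=M_V^2-iM_V\Gamma_V,\qquad \Pi\approx-3500\ {\rm MeV}^2 . \tag{13}$$

The $2\pi$ channel couples to the first component and the $3\pi$ channel to the second. Direct isospin-violating couplings are absorbed in $\Pi$, up to ordinary corrections at the percent level. The production amplitudes are taken to be constant across the $\omega$ width.

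Let $s_1$ and $s_2$ be the broad and narrow poles of $G$, and put $\epsilon=\Pi/(s_2-s_\rho)$, so that $s_2-s_\omega=\epsilon\Pi$. The two decay amplitudes are

$$A_{2\pi}\propto\frac{(s-s_\omega)A_\rho+\Pi A_\omega}{(s-s_1)(s-s_2)}=\frac1{s-s_1}\left[A_\rho+\frac{\Pi\,b}{s-s_2}\right],\qquad b\equiv A_\omega+\epsilon A_\rho , \tag{14a}$$

$$A_{3\pi}\propto\frac{\Pi A_\rho+(s-s_\rho)A_\omega}{(s-s_1)(s-s_2)} . \tag{14b}$$

The residue of (14b) at $s_2$ is proportional to the same $b$, so the $\omega$ peak in three pions measures $|b|^2$.

Write $s-s_2=\sigma+ig$. After division by the $\rho$ line shape, the $P$-wave two-pion spectrum is

$$|A_\rho|^2+\frac{2\sigma\,{\rm Re}(\Pi bA_\rho^*)+2g\,{\rm Im}(\Pi bA_\rho^*)+|\Pi b|^2}{\sigma^2+g^2}. \tag{15}$$

The functions $1$, $\sigma/(\sigma^2+g^2)$ and $1/(\sigma^2+g^2)$ are linearly independent. Their three coefficients, together with $|b|^2$, determine $|A_\rho|^2$ and the complex number $bA_\rho^*$ by linear equations. Hence

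$$|N|^2=\tfrac12\,\big|x\,b-(y+x\epsilon)A_\rho\big|^2 \tag{16}$$

is a fixed linear combination of measured rates, with no discrete ambiguity.

## 3. Comparison with $B^\pm\to K^\pm\pi^+\pi^-$ Data

LHCb has measured the $\rho$ and $\omega$ coefficients for each $B$ charge [15]. Their phases are referred to $K^{*0}\pi^+$, which has no spectator tree, and we take this mode to define the phase convention (1). The complex relation (8) can then be tested directly. Below, errors are added in quadrature and correlations are ignored, so the comparison is indicative.

The isobar fit gives ${\cal A}_\rho=0.280\pm0.036$ and $\Delta\varphi_\rho=-40.3^\circ\pm11.2^\circ$. Its fit fraction of $(7.8\pm0.7)\%$, combined with ${\cal B}(K^+\pi^+\pi^-)=(51.0\pm2.9)\times10^{-6}$ [13], gives ${\cal B}_\rho=(4.0\pm0.4)\times10^{-6}$. Eqs. (2) then yield

$$|\tau_\rho|=(0.73\pm0.17)\times10^{-3},\qquad \chi_\rho\equiv\arg(\tau_\rho/\mu_\rho)=24^\circ\pm6^\circ . \tag{17}$$

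The three-pion measurements give ${\cal B}_\omega=(6.5\pm0.4)\times10^{-6}$ and ${\cal A}_\omega=-0.02\pm0.04$ [13]. The two asymmetries differ by $0.30\pm0.05$. A pure $u\bar u$ source would make them equal, so the $V_d$ amplitude is not zero.

The LHCb fit writes (14a) as a sum of two poles. To first order in $\epsilon$, partial fractions give the coefficients $A_\rho-\epsilon A_\omega$ for the broad pole and $\epsilon b$ for the narrow one. The $\rho$ data above refer to the first of these. With the remainder (9) neglected, the CP-odd parts of the two coefficients have the ratio

$$\epsilon\,\frac{y/x+\epsilon}{1-\epsilon y/x}\approx1.08\,|\epsilon|\,e^{i\theta},\qquad \theta=104^\circ\pm6^\circ . \tag{18}$$

Here $|\epsilon|=0.032$, and both line shapes have the usual phase of $90^\circ$ at resonance. The angle $\theta$ consists of $96^\circ$ from the $\rho$ and $\omega$ masses and widths, about $4^\circ$ from the phase of $\Pi$ found in $e^+e^-$ annihilation [16], and about $4^\circ$ from the fraction in (18). We assign the error to cover the uncertainty in the phase of $\Pi$.

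Eq. (18) gives $|\tau_\omega|=0.79\times10^{-3}$. Eq. (2a) then gives $|\mu_\omega|=2.42\times10^{-3}$ and $\chi_\omega=-2^\circ\pm4^\circ$. These values predict two phases that were not used as input:

| Quantity | Predicted | Measured [15] |
|---|---|---|
| $\Delta\varphi_\omega$, from (2b) | $-36^\circ\pm9^\circ\pm5^\circ$ | $-22^\circ\pm15^\circ$ |
| Phase of the CP-averaged $\omega$ coefficient relative to the $\rho$, $\theta+\chi_\rho-\chi_\omega$ | $130^\circ\pm9^\circ\pm8^\circ$ | $116^\circ\pm10^\circ$ |

The second error on each prediction is the largest shift allowed by (9). Both phases agree at about one standard deviation, and the two other $S$-wave treatments in Ref. [15] agree within 1.5 standard deviations. Eq. (2a) also admits $\chi_\omega\approx182^\circ$. This would move the second phase by about $180^\circ$ and is excluded by the measurement.

LHCb finds no evidence for CP violation associated with the $\omega$. Eq. (8) requires $K\omega$ to have a CP-violating amplitude about as large as that of $K\rho^0$. The rate asymmetry is small because $\tau_\omega$ is nearly parallel to $\mu_\omega$, and the violation must appear in $\Delta\varphi_\omega$ instead.

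The tree-free amplitude itself is sizable. The $B^+$ rates and the triangle inequality give

$$|N^+|\ge\frac{x|A_\omega^+|-y|A_\rho^+|}{\sqrt2}=(0.5\pm0.1)\times10^{-3}. \tag{19}$$

With (10), the standard model therefore requires $|N^-/N^+-1|\lesssim0.3$. A new CP-violating $\bar b\to\bar sd\bar d$ interaction, such as a modified electroweak penguin, would contribute to $N^--N^+$ with no connected tree amplitude to hide it. The present errors are about four times the bound (9), so the test is limited by the data. They come from the 2011–2012 sample alone.

## 4. $B^0\to K_S\rho^0$ and $B^0\to K_S\omega$ Decays

The final states $K_S\rho^0$ and $K_S\omega$ are both CP-odd, and $B^0$–$\bar B^0$ mixing acts on their amplitudes in the same linear way. Eqs. (14)–(16) therefore hold at each decay time and for each tag. They give the time-dependent rate for the combination $N$.

For any such combination put $w=\tau/\mu$. Eq. (2b) gives $A^{+*}A^-=|\mu|^2(1-|w|^2-2i\,{\rm Re}\,w)$. Multiplying by the mixing phase $e^{-2i\beta}$, we find the mixing-induced and direct asymmetries

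$$S=\frac{(1-|w|^2)\sin2\beta+2\,{\rm Re}\,w\,\cos2\beta}{1+|w|^2},\qquad {\cal A}=\frac{2\,{\rm Im}\,w}{1+|w|^2}. \tag{20}$$

In the separate $\omega$ and $\rho$ channels, $w$ contains the color-suppressed tree $C$. QCD factorization estimates $S-\sin2\beta=0.13\pm0.08$ for $K_S\omega$ and $-0.08^{+0.08}_{-0.12}$ for $K_S\rho^0$ [17]. By statement 4, $C$ cancels in $N$ up to terms of order $\delta$. What remains is chiefly $P$, the obstacle noted in Ref. [2].

This remainder is controlled by a single decay. The U-spin partner of $B^0\to K^0\tilde\phi$ is exactly $B_s\to\bar K^0\phi$. That mode has recently been studied alongside $B^0\to K^0\phi$ [18], which is not its partner. Let $R$ be its CP-averaged rate at zero decay time, divided by $|\mu|^2$ for $K^0\tilde\phi$. For $\gamma=65^\circ$, eq. (5b) becomes

$$|w-0.021|=0.207\,\sqrt{R-0.043}. \tag{21}$$

This includes all rescattering and OZI violation, and it requires $R\ge0.043$. As an illustration, $R\le0.1$ would confine $S-\sin2\beta$ to the range from $-0.04$ to $+0.09$, with $|{\cal A}|\le0.10$, and no hadronic matrix element would have to be calculated.

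The measured combination $N$ omits the $K^0\phi$ term of (7a). Since $w_N\mu_N=w\mu+zw_\phi\mu_\phi/\sqrt2$ and $\mu_N=\mu+z\mu_\phi/\sqrt2$, the difference is

$$w_N-w=\frac{z\,\mu_\phi}{\sqrt2\,\mu_N}\,(w_\phi-w). \tag{22}$$

The prefactor is about 0.1 when the two amplitudes are comparable, and $w_\phi$ is itself of order $\lambda^2$.

If the CP asymmetries of $B_s\to K_S\phi$ are also measured, they give $w'=\tau'/\mu'$ up to a discrete ambiguity. Eq. (4) then replaces the circle (21) by the value

$$w=\frac{\lambda^2w'}{kw'-1}. \tag{23}$$

The rescattering contribution is then measured and can be subtracted. U-spin breaking enters only as a correction to this term of order $\lambda^2$.
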